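\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\prov}{\mathsf{Pr}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Rf}{\mathsf{Ref}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Good}{\mathsf{Good}}
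\newcommand{\Cn}[1]{\mathsf{C}_{#1}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}

\title{The failure of Solovay's theorem for infinitary provability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Solovay's theorem, the G\"odel-L\"ob logic $\GL$ is the provability logic of Peano arithmetic. Mojtahedi, Pakhomov and Sold\`a introduced an infinitary counterpart of this setting, based on the theory $\KP[A]$: Kripke-Platek set theory together with the diagram of an admissible set $A$. They carried Solovay's construction over to extensions of $\KP[A]$ that enumerate the universe by ordinals, and compared the need for this hypothesis to the open problem of the provability logic of bounded arithmetic. We show that for $\KP[A]$ itself Solovay's theorem is false. There is a finitary modal formula in one variable that is not a theorem of $\GL$, yet is provable in $\KP[A]$ under every interpretation, for every admissible $A$ containing $\omega$. For $A=L_\alpha$ with $\alpha>\omega$, the finitary provability logic of $\KP[A]$ does not even have the finite model property. On the other hand, $\GL$ is recovered once Axiom $\beta$ is added, without any form of choice.
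\end{abstract}

\section{Introduction}

Solovay \cite{Sol} proved that a propositional modal formula is provable in $\PA$ under all provability interpretations exactly when it is a theorem of $\GL$. The result is very robust: it holds for every $\Sigma_1$-sound c.e.\ extension of elementary arithmetic. Besides L\"ob's conditions and diagonalization, the proof needs the theory to be able to certify which of two proofs comes first. Bounded arithmetic cannot do so unless $\mathsf{NP}=\mathsf{coNP}$ \cite{VV}. Whether its provability logic is nevertheless $\GL$ is a long-standing problem \cite{BeVi}; see Berarducci and Verbrugge \cite{BV} for partial results. The underlying question is whether the comparison of proofs is a convenience of Solovay's method or a condition for his theorem to be true.

The same question arises in the recent work of Mojtahedi, Pakhomov and Sold\`a \cite{MPS}. For an admissible set $A$ they consider provability in infinitary logic from the theory $\KP[A]$, and show that it is $\Sigma$-complete and satisfies L\"ob's conditions. Their analogue of Solovay's theorem \cite[Theorems 5.5 and 5.11]{MPS} requires the theory to prove that some $\Sigma$-definable function maps the ordinals onto the universe, as $\KP[A]+V=L$ does. They point out that this restriction resembles the obstacle met in bounded arithmetic \cite[Remark 5.8]{MPS}. Their base theory $\KP[A]$ is thus left without a completeness theorem, even for finitary modal formulas.

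We prove that there is no such theorem. Consider the formulas
\[
\Cn n:\qquad \Box^n\bot\wedge\Box(\Box^{10}\bot\to\Box p\vee\Box\neg p)\ \to\ \Box^{10}\big(\Box(\Box p\to\Box^{10}\bot)\vee\Box(\Box\neg p\to\Box^{10}\bot)\big).
\]
In arithmetic one can construct a sentence $p$ that is bound to be decided once $\Box^{10}\bot$ holds, while the direction of the decision stays open for as many steps as we please. The formula $\Cn n$ says that the direction is fixed after ten steps, however large $n$ is. Already $\Cn{22}$ fails on a finite tree. Our main result, Theorem~\ref{thm:main}, is that $\KP[A]$ proves every interpretation of every $\Cn n$, provided that $\omega\in A$. It follows that Solovay's theorem holds for $\KP[A]$ if and only if $A=\HF$. For $A=L_\alpha$ with $\alpha>\omega$ we show that the premise $\Box^n\bot$ cannot be omitted. Hence no class of finite Kripke models characterizes the resulting logic (Theorem~\ref{thm:fmp}).

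The reason for the failure is that a model of $\KP$ can acquire new proofs without acquiring new ordinals. We describe such potential proofs by infinitary propositional formulas. Two potential proofs can always be realized together, so potential proofs of $p$ and of $\neg p$ cannot coexist for long. Potential witnesses for $\Box^{10}\bot$, in contrast, survive for many steps, and each of them yields a potential proof of $p$ or of $\neg p$. Their lifetimes overlap, and so the direction of the decision can never change.

Several ingredients are adaptations of classical ones. The forcing of Section~\ref{sec:pot} is a form of the Gandy basis theorem, and the long-lived formulas of Section~\ref{sec:main} come from the idea behind the Spector-Gandy theorem; see \cite{Sacks} for both. Lemma~\ref{lem:sr} is modelled on the small reflection principle of Verbrugge and Visser \cite{VV}. The final induction resembles the proof that consensus is impossible in asynchronous computing \cite{FLP}.

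Proper extensions of $\GL$ are known to arise from other readings of $\Box$, such as truth in all transitive models \cite[Chapter 13]{Boolos}. There the new axioms express a form of linearity, and a related linearity appears for provability from true $\Sigma^1_1$ sentences \cite{Walsh}. Here $\Box$ is the theory's own provability predicate, and the new principles have a different source. We do not obtain an axiomatization of the new logic, and we prove nothing about bounded arithmetic itself.

\section{Formalized provability in $\omega$-models}\label{sec:worlds}

The goal of this section is to replace reasoning inside $\KP[A]$ by reasoning about countable models. These models are in general ill-founded, so a derivation in one of them need not be sound in an arbitrary end extension. We isolate the extensions in which it is sound. They provide a Kripke-style semantics for the provability predicate. Our metatheory is $\mathsf{ZFC}$.

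\subsection{The provability predicate}

We recall the setting of \cite[Section 4]{MPS}, and refer to \cite{Barwise} for the basic theory of $\KP$. The axioms of $\KP$ are Extensionality, Pair, Union, Foundation for all formulas, $\Delta_0$-Separation and $\Delta_0$-Collection. For an admissible set $A$, the language $\lang[A]$ consists of the infinitary formulas that belong to $A$, in the signature with $\in$, $=$ and a constant $\gn a$ for each $a\in A$. The theory $\KP[A]$ is $\KP$ together with the \emph{diagram} of $A$: the true sentences of the forms $\gn a\in\gn b$ and $\neg\,\gn a\in\gn b$, and the sentences
\[
\forall x\Big(x\in\gn a\to\bigvee_{b\in a}x=\gn b\Big).
\]
Provability refers to the usual Hilbert-style calculus for infinitary logic. A \emph{derivation} is an ordinal-indexed sequence of sets of formulas, in which each formula is an axiom or follows by a rule from formulas in earlier sets.

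Carrying out these definitions in $\KP$, with $V$ in place of $A$, gives a $\Sigma$ formula $\prov(x)$ saying that $x$ has a derivation from $\KP[V]$. We write $\Box\varphi$ for $\prov(\gn\varphi)$, where the parameters of $\varphi$ are replaced by their constants, and $\Diamond$ for $\neg\Box\neg$. By \cite[Section 4]{MPS}, $\KP[A]$ proves the $\Sigma$ sentences true in $A$, and satisfies the derivability conditions and L\"ob's theorem.

For an extension $T$ of $\KP[A]$, an \emph{interpretation} $(\cdot)^*$ sends propositional variables to arbitrary $\lang[A]$-sentences, commutes with the connectives, and reads $\Box$ as provability in $T$. We let $\PL(T)$ be the set of \emph{finitary} modal formulas $B$ such that $T\vdash B^*$ for every interpretation. Thus $\GL\subseteq\PL(T)$.

In this paper $\Sigma$ formulas are always finitary, and $\Sigma$ sentences may have parameters. Hereditarily finite sets are definable and do not count as parameters. A \emph{witness} for a $\Sigma$ sentence $\sigma$ is a transitive set that contains the parameters of $\sigma$ and satisfies $\sigma$. Being a witness for $\sigma$ is a $\Delta_0$ property, and $\KP$ proves that $\sigma$ holds iff it has a witness. For transitive $b$ we use the hierarchy $L_\gamma(b)$ with $L_0(b)=b$. Its union $L(b)$ is an inner model of $\KP$.

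\subsection{Worlds and their successors}

\begin{definition}
A \emph{world} is a countable model of $\KP$ and Infinity whose natural numbers are standard. A finitary formula is \emph{valid} if it holds in every world for all values of its variables.
\end{definition}

Let $M$ be a world. We consider signatures consisting of finitely many relation symbols and the constants $\gn a$ for $a\in M$. An \emph{$M$-formula} is an element of $M$ that $M$ regards as an infinitary formula. An \emph{assignment} in a structure is a map from the variables of $M$ to the structure that is constant outside a finite set.

\begin{definition}
An \emph{$M$-structure} is a countable structure $N$ together with a relation $\Sat$ between $M$-formulas and assignments such that:
\begin{enumerate}
\item $\Sat$ obeys Tarski's conditions;
\item the first-order structure $N^+$ formed by $M$, $N$, the assignments and $\Sat$ satisfies $\in$-induction over $M$, for all formulas of its language.
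\end{enumerate}
A \emph{successor} of $M$ is an $M$-structure $N\models\KP$ in which the constants embed $M$ as a transitive part.
\end{definition}

On finitary formulas $\Sat$ agrees with truth. A successor is again a world, and we regard it as an end extension of $M$. Hence $\Sigma$ sentences persist to successors, and $\Delta$ relations are absolute.

A filter on a definable preorder of a countable structure is \emph{generic} if it meets every dense class definable there with parameters. Every condition lies in a generic filter. The next two lemmas use standard techniques and are proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:gen}
Let $M$ be a world and $N$ an $M$-structure.
\begin{enumerate}
\item If $\mathfrak S$ is $M$ or $N^+$, and $G$ is generic over $\mathfrak S$, then $(\mathfrak S,G)$ satisfies $\in$-induction over $M$.
\item Any structure interpreted in $N$ by finitary formulas with parameters is an $M$-structure. Here the new constants are obtained from the old ones by a definable function.
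\item If $G$ is generic over $N^+$ for a preorder defined in $N$ by finitary formulas, then $(N,G)$ is an $M$-structure.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:compl}
For a world $M$ and a sentence $\varphi$ of $\lang[M]$, we have $M\models\Box\varphi$ iff every successor of $M$ satisfies $\varphi$.
\end{lemma}

\begin{corollary}\label{cor:valid}
\leavevmode
\begin{enumerate}
\item If $\varphi$ is valid, then so is $\Box\varphi$.
\item A valid sentence is provable in $\KP[A]$ for every admissible set $A\ni\omega$.
\item Let $N$ be a successor of $M$. Let $M'\subseteq N'$ be worlds that are definable transitive classes of $M$ and $N$, respectively. Then $N'$ is a successor of $M'$. In particular, $L(b)^N$ is a successor of $L(b)^M$ for transitive $b\in M$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item 1 holds because successors are worlds. For item 2, apply item 1 to the world $L_{\omega_1^{ck}}$, which is included in $A$. For item 3, interpret $N'$ in $N$ using Lemma~\ref{lem:gen}, sending the constants that fall outside $N'$ to $\emptyset$. Then restrict $\Sat$ to $M'$-formulas.
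\end{proof}

\subsection{Admissible sets inside a world}

The next two statements are valid, and we prove them by reasoning inside a world. The second is a form of Ville's truncation lemma \cite[Section II.8]{Barwise}.

\begin{lemma}\label{lem:refl}
Every admissible set $B$ satisfies $\Box\varphi\to\varphi$ for all $\varphi$ with parameters in $B$. Hence $B\models\neg\Box^n\bot$ for all $n$.
\end{lemma}
\begin{proof}
Satisfaction of infinitary formulas in the set $B$ is definable, and the axioms of $\KP[B]$ are true in $B$. Use induction on derivations.
\end{proof}

\begin{lemma}\label{lem:ville}
Let $a$ and $b$ be transitive sets with $\omega\in b\in a$, and suppose that $b$ belongs to no admissible set. Let $\mathcal K$ be a set model of $\KP$ that end-extends $a$. Then every $\Sigma$ sentence with parameters in $a\cap L(b)$ that holds in $L(b)$ holds in $\mathcal K$.
\end{lemma}
\begin{proof}
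Let $W$ be the class of sets $x$ such that the transitive closure of $\{x\}$ is isomorphic to a transitive part of $\mathcal K$. These isomorphisms are unique, so we identify $W$ with its image. Note that $a\subseteq W$. By induction on $\gamma\in W$, the set $L_\gamma(b)$ belongs to $W$ and is computed correctly in $\mathcal K$. By persistence, it suffices to show that $W$ contains all ordinals.

Otherwise, let $\gamma$ be the least ordinal outside $W$. It is a limit, so $L_\gamma(b)$ satisfies all axioms of $\KP$ except possibly $\Delta_0$-Collection. Suppose that $L_\gamma(b)\models\forall u\in x\,\exists v\,\theta$ with $\theta\in\Delta_0$. For $u\in x$, let $\xi_u<\gamma$ be least such that $L_{\xi_u}(b)$ contains a suitable $v$. The model $\mathcal K$ computes the same ordinals $\xi_u$, and by $\Sigma$-Replacement it has their supremum. If they were cofinal in $\gamma$, this supremum would be a copy of $\gamma$, whereas $\gamma\notin W$. So they are bounded by some $\eta<\gamma$, and $L_\eta(b)$ is a collecting set. Thus $L_\gamma(b)$ is admissible, contrary to the assumption on $b$.
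\end{proof}

\section{Potential witnesses}\label{sec:pot}

In this section we define a relation $\pi\Vdash\sigma$ between infinitary propositional formulas and $\Sigma$ sentences. It says that any way of making $\pi$ true produces a witness for $\sigma$. If $\pi$ has not been refuted, we think of it as a potential witness for $\sigma$. We show that potential witnesses can be realized in models of $\KP$ with no new ordinals. We then deduce that $\Box$ can be moved from the right of $\Vdash$ to the outside.

\subsection{Infinitary propositional logic}

Inside a world, we form propositional formulas from a proper class of variables by $\neg$, $\bigwedge$ and $\bigvee$. We write $\vdash\pi$ for derivability in the infinitary propositional Hilbert-style calculus, and $\Rf(\pi)$ for the $\Sigma$ formula $\vdash\neg\pi$.

\begin{lemma}\label{lem:dp}
The following is valid: if $\pi$ and $\pi'$ have no variable in common and $\Rf(\pi\wedge\pi')$, then $\Rf(\pi)$ or $\Rf(\pi')$.
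\end{lemma}
\begin{proof}
We pass to Tait's cut-free calculus of finite one-sided sequents \cite{Tait}. The usual proof that cut is admissible is an induction on the cut formula with a side induction on derivations. It needs only these inductions and the closure of derivability under the rules, so it goes through in $\KP$. Hence the two calculi have the same theorems.

We show by induction on a cut-free derivation of $\Gamma,\Gamma'$, where $\Gamma$ and $\Gamma'$ share no variable, that $\Gamma$ or $\Gamma'$ is derivable. The two literals of an axiom lie on the same side. For a rule, we may assume that the principal formula is in $\Gamma$ and that $\Gamma'$ is not derivable. The induction hypothesis then gives $\Gamma,\psi$ for each premise $\Gamma,\psi,\Gamma'$, and the same rule yields $\Gamma$.
\end{proof}

For a world $N$, an \emph{$N$-valuation} is a set $U$ of propositional formulas of $N$ that obeys Tarski's conditions and is such that $(N,U)$ satisfies $\in$-induction. By induction on derivations, $U$ contains every formula derivable in $N$.

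\subsection{Extensions with the same ordinals}

We use the construction of Boolean-valued models, with propositional formulas as truth values. A \emph{name} is a set of pairs $(\dot z,\psi)$, where $\dot z$ is a name and $\psi$ is a propositional formula. The canonical name of $x$ is $\check x=\{(\check y,\top):y\in x\}$. By $\Sigma$-recursion we put
\begin{align*}
\val{\dot x\in\dot y}&=\bigvee_{(\dot z,\psi)\in\dot y}(\psi\wedge\val{\dot x=\dot z}),\\
\val{\dot x=\dot y}&=\bigwedge_{(\dot z,\psi)\in\dot x}(\psi\to\val{\dot z\in\dot y})\wedge\bigwedge_{(\dot z,\psi)\in\dot y}(\psi\to\val{\dot z\in\dot x}).
\end{align*}
We extend $\val\cdot$ to $\Delta_0$ formulas by letting it commute with the connectives, including $\bot$, and setting $\val{\exists u\in\dot y\,\theta(u)}=\bigvee_{(\dot z,\psi)\in\dot y}(\psi\wedge\val{\theta(\dot z)})$.

Given an $N$-valuation $U$, let $N[U]$ consist of the names of $N$, with equality and membership read off from $U$. The usual inductions on names can be carried out in $(N,U)$. They show that $N[U]$ is a well-defined extensional structure, that $x\mapsto\check x$ makes it an end extension of $N$, and that a $\Delta_0$ sentence $\theta$ holds in it iff $\val\theta\in U$. The usual names give Pair, Union and $\Delta_0$-Separation. Foundation follows by taking a name of least rank with the given property. Finally, if $N[U]\models\KP$, then induction on names gives
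\begin{equation}\label{eq:rank}
\text{the rank of the set denoted by $\dot x$ is at most the rank of $\dot x$ in $N$.}
\end{equation}

\begin{definition}
For a $\Sigma$ sentence $\sigma$, we write $\pi\Vdash\sigma$ if there is a set $D$ of names such that
\[
\vdash\ \pi\to\bigvee_{\dot w\in D}\val{\dot w\text{ is a witness for }\sigma},
\]
where the parameters of $\sigma$ are replaced by their canonical names. This is a $\Sigma$ statement about $\pi$ and the parameters.
\end{definition}

\begin{lemma}\label{lem:basis}
Let $N$ be a world. Then $N\models(\pi\Vdash\sigma)$ iff $\sigma$ holds in every world of the form $N[U]$ with $\pi\in U$. Moreover, if $N$ is a successor of $M$ and $N\models(\pi\not\Vdash\sigma)$, then there is $U\ni\pi$ such that $N[U]$ is a successor of $M$ and satisfies $\neg\sigma$.
\end{lemma}
\begin{proof}
If $\pi\Vdash\sigma$ and $\pi\in U$, then some $\dot w\in D$ denotes a witness for $\sigma$ in $N[U]$.

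Suppose that $\pi\not\Vdash\sigma$. For a $\Sigma$-definable class $S$ of propositional formulas of $N$, write $S\vdash\psi$ if $\vdash\bigwedge S'\to\psi$ for some set $S'\subseteq S$. This is a $\Sigma$ property of $\psi$, and it is closed under the infinitary rules by $\Sigma$-Collection. We force with the consistent classes $S$, ordered by reverse inclusion. Coding classes by means of a universal $\Sigma$ formula makes this preorder definable in $N$. Our assumption says that
\[
S_0=\{\pi\}\cup\{\neg\val{\dot w\text{ is a witness for }\sigma}:\dot w\text{ a name}\}
\]
is a condition. Let $G\ni S_0$ be generic, and let $U$ be the union of the classes in $G$.

Any condition can be extended by $\psi$ or by $\neg\psi$. A condition containing $\bigvee\Psi$ can be extended by some $\psi\in\Psi$, since otherwise it derives $\neg\bigvee\Psi$. The dual holds for $\neg\bigwedge\Psi$. Hence $U$ obeys Tarski's conditions, and it is an $N$-valuation by Lemma~\ref{lem:gen}(1).

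We check $\Delta_0$-Collection in $N[U]$. Fix a name $\dot x$, a $\Delta_0$ formula $\theta(u,v)$ with names as parameters, and a condition $S$. Suppose first that for some $(\dot u,\psi)\in\dot x$ the class
\[
S\cup\{\psi\}\cup\{\neg\val{\theta(\dot u,\dot v)}:\dot v\text{ a name}\}
\]
is consistent. Then it is an extension of $S$ that makes $\forall u\in\dot x\,\exists v\,\theta$ false. Otherwise, for each $(\dot u,\psi)\in\dot x$ there is a set $D$ of names with $S\vdash\psi\to\bigvee_{\dot v\in D}\val{\theta(\dot u,\dot v)}$. By $\Sigma$-Collection in $N$, one set $D$ works for all these pairs. Then $S$ makes $D\times\{\top\}$ denote a collecting set. So the conditions that secure this instance of Collection are dense.

Thus $N[U]$ is a world. It has no witness for $\sigma$, so it satisfies $\neg\sigma$. For the last assertion, take $G$ generic over the structure $N^+$ of the $M$-structure $N$. Since $N[U]$ is interpreted in $(N,G)$, it is an $M$-structure by Lemma~\ref{lem:gen}, and hence a successor of $M$.
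\end{proof}

\begin{corollary}\label{cor:force}
The following are valid, for $\Sigma$ sentences $\sigma,\sigma',\tau$.
\begin{enumerate}
\item If $\pi\Vdash\sigma$ and $\sigma'$ is true, then $\pi\Vdash\tau$, provided that $\sigma\wedge\sigma'\to\tau$ is an instance of a valid formula.
\item If $\pi\Vdash\sigma$ and $\pi'\Vdash\sigma'$, then $\pi\wedge\pi'\Vdash\sigma\wedge\sigma'$.
\item $\pi\Vdash\bot$ iff $\Rf(\pi)$.
\item If $\pi\Vdash\sigma\vee\sigma'$, then there are $\chi\Vdash\sigma$ and $\chi'\Vdash\sigma'$ with $\vdash\pi\to\chi\vee\chi'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Items 1 and 2 follow from Lemma~\ref{lem:basis}, and item 3 from the definition. For item 4, take the set $D$ given by the definition. Let $\chi=\bigvee_{\dot w\in D}\val{\dot w\text{ is a witness for }\sigma}$, and define $\chi'$ likewise.
\end{proof}

\subsection{Small reflection}

\begin{lemma}\label{lem:sr}
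For every $\Sigma$ sentence $\tau$, the implication $(\pi\Vdash\Box\tau)\to\Box(\pi\Vdash\tau)$ is valid.
\end{lemma}
\begin{proof}
Let $M\models(\pi\Vdash\Box\tau)$, by a set of names $D\in M$. Suppose that $\pi\not\Vdash\tau$ in some successor $N$ of $M$. Lemma~\ref{lem:basis} gives a successor $K=N[U]$ of $M$ with $\pi\in U$ and $K\models\neg\tau$. Some name in $D$ denotes a witness for $\Box\tau$ in $K$. By \eqref{eq:rank}, $K$ therefore has a derivation $d$ of $\tau$ whose rank is below an ordinal $\beta\in M$. Although $d$ need not belong to $M$, we show that it is sound in $K$.

By recursion on $\xi<\beta$ in $M$, define $M$-formulas $\Tr_\xi(x,s)$ as follows. The formula $\Tr_\xi(x,s)$ says that $x$ is a formula of set-theoretic rank $\xi$ and that Tarski's clause for $x$ holds under the finite assignment $s$, where truth of the immediate subformulas is expressed by $\bigvee_{\eta<\xi}\Tr_\eta$. A constant $\gn a$ denotes $a$, and unassigned variables denote $\emptyset$. Let $\Tr$ be the relation that $\bigvee_{\xi<\beta}\Tr_\xi$ defines on $K$ by means of $\Sat$.

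Every ordinal of $K$ below $\beta$ lies in $M$. Hence $\Tr$ obeys Tarski's conditions for all formulas of $K$ of rank below $\beta$. Since $\Tr$ is definable in $K^+$, we may use induction up to $\beta$ for statements involving it. The usual inductions on formulas now show that the logical axioms in $d$ are true under all assignments, and that the rules preserve this property. The diagram axioms are true by Tarski's conditions. The axioms of $\KP$ are standard finitary sentences, because $K$ is a world, and on those $\Tr$ agrees with truth in $K$. By induction on the stages of $d$, all its formulas are true. So $K\models\tau$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:incomp}
The following is valid: if $\varphi$ is a sentence of $\lang[V]$, $\chi_0\Vdash\Box\varphi$ and $\chi_1\Vdash\Box\neg\varphi$, then $\Box(\Rf(\chi_0)\vee\Rf(\chi_1))$.
\end{corollary}
\begin{proof}
Both $\Vdash$ and $\Rf$ are invariant under renaming variables, so we may assume that $\chi_0$ and $\chi_1$ share no variable. By Corollary~\ref{cor:force}, $\chi_0\wedge\chi_1\Vdash\Box\bot$. Lemma~\ref{lem:sr} gives $\Box\Rf(\chi_0\wedge\chi_1)$. Now apply Lemma~\ref{lem:dp} in each successor.
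\end{proof}

\subsection{Formulas describing models}

Let $a$ be a transitive set and $\varphi$ a finitary sentence with parameters in $a$. Let $I$ be the disjoint union of $a$ and $\omega$, and take propositional variables for the statements $i\in j$ and $i=j$, where $i,j\in I$. Form the conjunction of the equality axioms, the axioms of $\KP$, the diagram of $a$, and $\varphi$. Replace its quantifiers by conjunctions and disjunctions over $I$. We denote the resulting propositional formula by $[a,\varphi]$. It is a $\Sigma$-definable function of $a$ and $\varphi$.

\begin{lemma}\label{lem:models}
The following are valid.
\begin{enumerate}
\item $[a,\varphi]\Vdash{}$``there is a set model of $\KP+\varphi$ that end-extends $a$''.
\item $\Rf([a,\varphi])\to\Box\neg\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, let $N[U]$ be a world with $[a,\varphi]\in U$. The pairs $(\check e,e)$, for $e$ a variable of $[a,\varphi]$, form a name for a truth assignment. By induction on subformulas in $(N,U)$, evaluation under this assignment in $N[U]$ agrees with $U$. So $N[U]$ has an assignment satisfying $[a,\varphi]$, and the corresponding quotient of $I$ is the required model. Apply Lemma~\ref{lem:basis}.

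For item 2, let $K$ be a successor of $N$ satisfying $\varphi$. Force with finite sequences to add a surjection $g\colon\omega\to K$. By Lemma~\ref{lem:gen}, $(K,g)$ is an $N$-structure. The identity on $a$ and $g$ together map $I$ onto $K$. Substitute for each variable $i\in j$ or $i=j$ the sentence asserting this relation between the images, and substitute $\bot$ for all other variables. The propositional formulas whose substitution instances are satisfied in $(K,g)$ form an $N$-valuation. It contains $[a,\varphi]$, so this formula is not refutable in $N$.
\end{proof}

For a $\Sigma$ sentence $\sigma$ and an ordinal $\beta$, let $\sigma^{<\beta}$ say that $\sigma$ has a witness of rank below $\beta$. Put $u(\sigma,\beta)=[a,\sigma^{<\beta}]$, where $a$ is the least transitive set containing $\beta$ and the parameters of $\sigma$.

\begin{corollary}\label{cor:univ}
It is valid that $u(\sigma,\beta)\Vdash\sigma$ and that $\Rf(u(\sigma,\beta))\to\Box\neg\sigma^{<\beta}$.
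\end{corollary}
\begin{proof}
In a set model of $\KP+\sigma^{<\beta}$ that end-extends $a$, the witness carries a rank function into the genuine ordinal $\beta$. It can therefore be collapsed, by $\Sigma$-recursion, to a transitive set. The collapse fixes the parameters, so it yields a genuine witness for $\sigma$. Now use Lemma~\ref{lem:models} and Corollary~\ref{cor:force}(1).
\end{proof}

\section{The failure of Solovay's completeness theorem}\label{sec:main}

We now prove that the principles $\Cn n$ hold. The argument has three steps.
\begin{enumerate}
\item We set up a clock in an inner model $L(b)$. One tick suffices for the conclusions of certain provable implications to come true. Under $\Box^n\bot$ the clock stops after finitely many ticks.
\item At each tick we find a potential proof of $p$ and a potential proof of $\neg p$, at least one of which survives for several further ticks.
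\item By Corollary~\ref{cor:incomp}, the survivor is always on the same side. An actual proof on the other side would then give a contradiction at the last tick.
\end{enumerate}

\begin{definition}\label{def:clock}
Let $b$ be a transitive set with $\omega\in b$, and let $\gamma$ be an ordinal. We let $F(\gamma)$ be the least $\delta>\gamma$, if there is one, such that the ordinals of $L_\delta(b)$ are exactly those below $\delta$ and the following holds. For all parameter-free $\Sigma$ formulas $\sigma(\vec v),\tau(\vec v)$ and all $\vec x\in L_\gamma(b)$,
\[
\text{if}\quad L_\gamma(b)\models\sigma(\vec x)\wedge\Box\forall\vec v\,\big(\sigma(\vec v)\to\Box\tau(\vec v)\big),\quad\text{then}\quad L_\delta(b)\models\tau(\vec x).
\]
We write $F^j(\gamma)\dn$ for the $\Sigma$ sentence $\exists\delta\,(F^j(\gamma)=\delta)$.
\end{definition}

The relation $F(\gamma)=\delta$ is $\Delta$ in the parameter $b$. So it is absolute between a world, its end extensions, and its inner model $L(b)$.

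\begin{lemma}\label{lem:clock}
For each $j$, the formula $\Box^{2j}\,F^j(\gamma)\dn$ is valid.
\end{lemma}
\begin{proof}
It suffices to treat $j=1$. Let $M,M',M''$ be a chain of successors with $b,\gamma\in M$. By Corollary~\ref{cor:valid}(3), their inner models $L(b)$ also form such a chain. Suppose that $\sigma,\tau,\vec x$ satisfy the hypothesis in Definition~\ref{def:clock}. Then $L(b)^{M'}\models\Box\tau(\vec x)$, and so $L(b)^{M''}\models\tau(\vec x)$. These triples form a set in $L(b)$. By $\Sigma$-Collection in $M''$, all the sentences $\tau(\vec x)$ hold in one level $L_\delta(b)$, and hence in all higher ones. The requirement on ordinals holds for all sufficiently large $\delta$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be an admissible set with $\omega\in A$. Then $\Cn n\in\PL(\KP[A])$ for every $n$.
\end{theorem}
\begin{proof}
Fix $n$. Let $\varphi$ be a variable ranging over sentences of $\lang[V]$. Put $\sigma_0=\Box\varphi$ and $\sigma_1=\Box\neg\varphi$; these are finitary $\Sigma$ formulas in the variable $\varphi$. We show that
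\begin{equation}\label{eq:goal}
\Box^n\bot\wedge\Box(\Box^{10}\bot\to\sigma_0\vee\sigma_1)\ \to\ \Box^{10}\big(\Box(\sigma_0\to\Box^{10}\bot)\vee\Box(\sigma_1\to\Box^{10}\bot)\big)
\end{equation}
is valid. By Corollary~\ref{cor:valid}(2), $\KP[A]$ then proves its universal closure. The instance at the constant $\gn{p^*}$ is equivalent to $\Cn n^*$, since $\KP[A]$ verifies the computations of the codes involved.

Let $\Good$ be the $\Delta_0$ formula in $b$ and $\varphi$ saying that $\omega\in b$ and that $b$ is a witness for the antecedent of \eqref{eq:goal}. For an ordinal $\gamma$, let $a_\gamma$ be the least transitive set containing $b$ and $\gamma$, and put
\[
\pi(\gamma)=[a_\gamma,\ \neg F^5(\gamma)\dn].
\]
Let $\Split(\gamma,\chi_0,\chi_1)$ be the $\Sigma$ formula
\[
(\chi_0\Vdash\sigma_0)\ \wedge\ (\chi_1\Vdash\sigma_1)\ \wedge\ \big(\vdash\pi(\gamma)\to\chi_0\vee\chi_1\big).
\]

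\begin{claim}\label{claim}
The following implications are valid, for $i<2$ and $m<n$.
\begin{enumerate}
\item[(I1)] $\Good\wedge\gamma\in\mathsf{Ord}\to\Box\,\exists\chi_0\exists\chi_1\,\Split(\gamma,\chi_0,\chi_1)$.
\item[(I2)] $(\chi_0\Vdash\sigma_0)\wedge(\chi_1\Vdash\sigma_1)\to\Box(\Rf(\chi_0)\vee\Rf(\chi_1))$.
\item[(I3)] $\Good\wedge\gamma\in\mathsf{Ord}\wedge\Split(\gamma,\chi_0,\chi_1)\wedge\Rf(\chi_0)\wedge\Rf(\chi_1)\to\Box\,F^5(\gamma)\dn$.
\item[(I4)] $\beta\in\mathsf{Ord}\to\Box\,\exists\chi\,\big(\chi=u(\sigma_i,\beta)\wedge(\chi\Vdash\sigma_i)\big)$.
\item[(I5)] $\Box^{m+1}\bot\to\Box\,\Box^m\bot$.
\end{enumerate}
\end{claim}
\begin{proof}
Item (I2) is Corollary~\ref{cor:incomp}, item (I4) follows from Corollary~\ref{cor:univ}, and (I5) is trivial. The antecedent of (I3) implies $\Rf(\pi(\gamma))$, so (I3) follows from Lemma~\ref{lem:models}(2).

For (I1), let $P$ be the $\Sigma$ sentence saying that some set model of $\KP+\neg F^5(\gamma)\dn$ end-extends $a_\gamma$. If $\Good$ holds, then $b$ belongs to no admissible set, since such a set would satisfy $\Box^n\bot$, contrary to Lemma~\ref{lem:refl}. If moreover $F^5(\gamma)\dn$, then this holds in $L(b)$, and $P$ is false by Lemma~\ref{lem:ville}. So no world satisfies $\Good\wedge P\wedge F^5(\gamma)\dn$.

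Both $\Good$ and $P$ persist to successors, and $\Box^{10}F^5(\gamma)\dn$ is valid by Lemma~\ref{lem:clock}. Hence $\Good\wedge P\to\Box^{10}\bot$ is valid. Now $\Box^{10}\bot$ implies $\Box\Box^{10}\bot$, and $\Good$ implies $\Box(\Box^{10}\bot\to\sigma_0\vee\sigma_1)$. We conclude that
\[
\Good\wedge P\to\Box(\sigma_0\vee\sigma_1)
\]
is valid. Assume $\Good$. Since $\pi(\gamma)\Vdash P$ by Lemma~\ref{lem:models}(1), Corollary~\ref{cor:force}(1) gives $\pi(\gamma)\Vdash\Box(\sigma_0\vee\sigma_1)$. By Lemma~\ref{lem:sr}, every successor satisfies $\pi(\gamma)\Vdash\sigma_0\vee\sigma_1$. There Corollary~\ref{cor:force}(4) provides $\chi_0$ and $\chi_1$.
\end{proof}

Each of these finitely many implications has the form $\sigma\to\Box\tau$ with $\sigma,\tau\in\Sigma$. We fix $\Sigma$ definitions of the notions occurring in them, and use the same definition at every occurrence.

\medskip\noindent\emph{The clock.}
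Let $M$ be a world satisfying the antecedent of \eqref{eq:goal}, and choose $b\in M$ such that $\Good$ holds. By Corollary~\ref{cor:valid}(1), the world $L(b)^M$ satisfies $\Box\forall\vec v\,(\sigma\to\Box\tau)$ for each implication of Claim~\ref{claim}. Choose $\gamma_0\in M$ such that $L_{\gamma_0}(b)$ contains $b$, satisfies these $\Sigma$ sentences, and has exactly the ordinals below $\gamma_0$. In any world that end-extends $M$, put $\gamma_{t+1}=F(\gamma_t)$ for as long as this is defined.

We say that a $\Sigma$ sentence holds \emph{at time $t$} if its parameters lie in $L_{\gamma_t}(b)$ and it is true there. It then holds at all later times, and in every world under consideration that contains $\gamma_t$. We say that $\chi$ is \emph{refuted at time $t$} if $\Rf(\chi)$ holds at time $t$. The definition of $F$ gives the following rule.
\begin{quote}
If the antecedent of one of (I1)--(I5) holds at time $t$, and $\gamma_{t+1}$ exists, then the formula under the $\Box$ in its consequent holds at time $t+1$.
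\end{quote}
Both $\Good$ and $\Box^n\bot$ hold at time $0$. By (I5), $\Box^{n-t}\bot$ holds at time $t\le n$. Therefore $\gamma_n$ never exists.

\medskip\noindent\emph{The side is chosen.}
Let $M'$ be reached from $M$ by ten successor steps. By Lemma~\ref{lem:clock} it contains $\gamma_0,\dots,\gamma_5$. The antecedent of (I1) holds for $\gamma_0$ at time $1$. So there are $\chi^0_0,\chi^0_1$ such that $\Split(\gamma_0,\chi^0_0,\chi^0_1)$ holds at time $2$. By (I2), there is $i<2$ such that $\chi^0_i$ is refuted at time $3$. To prove \eqref{eq:goal}, it suffices to show that
\[
M'\models\Box(\sigma_i\to\Box^{10}\bot).
\]
Suppose otherwise. Then there is a chain of successors $M',K_0,K_1,\dots,K_{10}$ with $K_0\models\sigma_i$. Let $r$ be the largest number such that $\gamma_r$ exists in $K_0$. By Lemma~\ref{lem:clock}, $\gamma_{r+j}\in K_{2j}$ for $j\le5$. By the absoluteness of $F$ we have $\gamma_{r+1}\notin K_0$, so $\gamma_{r+1}$ exceeds all ordinals of $K_0$. From now on we work in $K_{10}$.

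\medskip\noindent\emph{The side does not change.}
For $1\le t\le r$, use (I1) to choose $\chi^t_0,\chi^t_1$ such that $\Split(\gamma_t,\chi^t_0,\chi^t_1)$ holds at time $t+2$. For every $t\le r$,
\begin{equation}\label{eq:alive}
\chi^t_0\text{ and }\chi^t_1\text{ are not both refuted at time }t+4.
\end{equation}
Indeed, otherwise $F^5(\gamma_t)\dn$ would hold at time $t+5$ by (I3). This would mean that $\gamma_{t+5}\in L_{\gamma_{t+5}}(b)$, which the definition of $F$ excludes.

We show by induction on $t\le r$ that $\chi^t_i$ is refuted at time $t+3$. For $t=0$ this is the choice of $i$. Assume it for some $t<r$. Both $\chi^t_{1-i}\Vdash\sigma_{1-i}$ and $\chi^{t+1}_i\Vdash\sigma_i$ hold at time $t+3$. By (I2), one of these two formulas is refuted at time $t+4$. By the induction hypothesis and \eqref{eq:alive}, it is not $\chi^t_{1-i}$. So it is $\chi^{t+1}_i$, as required.

\medskip\noindent\emph{The contradiction.}
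Since $K_0\models\sigma_i$, there is an ordinal $\beta\in K_0$ with $K_0\models\sigma_i^{<\beta}$. Let $\chi=u(\sigma_i,\beta)$. As $\beta<\gamma_{r+1}$, item (I4) shows that $\chi\Vdash\sigma_i$ holds at time $r+2$. So does $\chi^r_{1-i}\Vdash\sigma_{1-i}$. By (I2), either $\chi$ or $\chi^r_{1-i}$ is refuted at time $r+3$. The second alternative contradicts \eqref{eq:alive}, because $\chi^r_i$ is refuted at time $r+3$. Hence $K_6\models\Rf(\chi)$. By Corollary~\ref{cor:univ}, $K_7\models\neg\sigma_i^{<\beta}$. This is impossible, since $K_7$ end-extends $K_0$.
\end{proof}

\begin{corollary}\label{cor:fail}
If $A$ is an admissible set other than $\HF$, then $\GL\subsetneq\PL(\KP[A])$.
\end{corollary}
\begin{proof}
Such a set contains $\omega$, so it suffices to refute $\Cn{22}$ in a finite transitive irreflexive model. Take a chain $s_0\sqsubset\dots\sqsubset s_{10}$, and place above $s_{10}$ two incomparable chains of eleven points each. Let $p$ be true exactly on the first of them. Then $\Box^{22}\bot$ holds at $s_0$. The formula $\Box^{10}\bot$ holds only inside the two upper chains, where $\Box p\vee\Box\neg p$ is true. Their lowest points satisfy $\Box p\wedge\Diamond^{10}\top$ and $\Box\neg p\wedge\Diamond^{10}\top$, respectively. So the disjunction in the consequent fails at $s_{10}$, and $\Cn{22}$ fails at $s_0$.
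\end{proof}

\begin{remark}
Thus the surjection cannot be omitted from \cite[Theorem 5.5]{MPS}, even for finite Kripke models. Nor can the axiom $V=L$ be omitted from \cite[Theorem 5.11]{MPS}, although it is true in the admissible sets considered there. The Kripke complete calculus $\mathcal S\GL^\infty_{\omega_1}$ of that paper is therefore not an upper bound for the provability logic of $\KP[A]$. Solovay's second theorem fails as well. The formula $\Box\Cn{22}$ is true in $A$ under all interpretations, whereas Solovay's logic $\mathsf S$ proves $\Box B$ only if $\GL\vdash B$.
\end{remark}

\section{The extent of the failure}

In this section we show that the new logic cannot be described by restricting the class of finite Kripke models. We then record two situations, besides the one treated in \cite{MPS}, in which $\GL$ is recovered.

\subsection{The finite model property}

Let $\Cn\infty$ be $\Cn n$ with the premise $\Box^n\bot$ removed. Without this premise the clock can run through limit stages, and at an admissible ordinal the side can change.

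\begin{theorem}\label{thm:fmp}
Let $A=L_\alpha$ be admissible, with $\alpha>\omega$. Then $\Cn\infty$ is true in every finite Kripke model of $\PL(\KP[A])$, but does not belong to $\PL(\KP[A])$. So this logic lacks the finite model property.
\end{theorem}
\begin{proof}
Consider a finite model in which all formulas of the logic are true at every point. The sets defined by $\Box^n\bot$ increase with $n$, so $\Box^{n+1}\bot\to\Box^n\bot$ is true everywhere for some $n$. By L\"ob's axiom, so is $\Box^{n+1}\bot$. Hence $\Cn\infty$ follows from $\Cn{n+1}$.

It remains to make $\Cn\infty$ false in $A$, which is a model of $\KP[A]$. By the Diagonal Lemma, choose a parameter-free $\Sigma$ sentence $\rho$ such that $\rho\leftrightarrow\exists\delta\,Q(\delta)$ is valid, where $Q(\delta)$ is the $\Delta$ formula
\[
\delta>\omega,\quad L_\delta\text{ is admissible, and }L_\delta\models\Box(\rho\to\Box^{10}\bot).
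\]
Put $\sigma=\Box^{11}\bot$, and interpret $p$ by the sentence $\varphi=\exists\delta\,(Q(\delta)\wedge\neg\sigma^{<\delta})$. We claim that
\begin{equation}\label{eq:two}
\rho\to\Box\varphi\qquad\text{and}\qquad\neg\rho\wedge\sigma\to\Box\neg\varphi
\end{equation}
are valid. For the first, let $M\models Q(\delta)$ and $\beta<\delta$. The world $L_\delta^M$ satisfies $u(\sigma,\beta)\Vdash\Box^{11}\bot$. Applying Lemmas~\ref{lem:sr} and~\ref{lem:refl} eleven times, we see that it satisfies $u(\sigma,\beta)\Vdash\bot$, that is, $\Rf(u(\sigma,\beta))$. So $M\models\Box\neg\sigma^{<\beta}$ by Corollary~\ref{cor:univ}. Since $\delta$ is a limit, every successor of $M$ satisfies $Q(\delta)\wedge\neg\sigma^{<\delta}$. For the second, let $M\models\neg\rho\wedge\sigma$. In a successor, any $\delta$ with $Q(\delta)$ lies outside $M$, and thus exceeds the rank of a witness for $\sigma$.

By \eqref{eq:two}, $\Box^{10}\bot\to\Box\varphi\vee\Box\neg\varphi$ is valid. So $A$ satisfies the antecedent of $\Cn\infty$. Since $A$ satisfies $\Box\psi\to\psi$ for all $\psi$, the consequent is false in $A$ once we show that
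\[
A\models\Diamond(\rho\wedge\Diamond^{10}\top)\qquad\text{and}\qquad A\models\Diamond(\neg\rho\wedge\sigma\wedge\Diamond^{10}\top).
\]

No genuine ordinal $\delta$ satisfies $Q$. Otherwise an admissible set containing $L_\delta$ would satisfy $\rho$ and $\Box(\rho\to\Box^{10}\bot)$, and hence $\Box^{10}\bot$, which is impossible. Taking $\delta=\alpha$ gives the first assertion. It also follows that $A\models\neg\rho$.

For the second assertion, let $\xi$ be $V=L\wedge\neg\rho\wedge\Diamond^{10}\top$, which is true in $A$. We check that $\xi\wedge\neg\sigma\to\Diamond\xi$ is valid. A world $M\models\xi\wedge\neg\sigma$ has a successor $N\models\Diamond^{10}\top$. Let $N'=L^N$ if $N\models\neg\rho$. Otherwise let $N'=L_\delta^N$ for the least $\delta$ with $Q(\delta)$, and note that $\delta\notin M$. In either case $M\subseteq N'$, so $N'$ is a successor of $M$ by Corollary~\ref{cor:valid}(3). It satisfies $V=L\wedge\neg\rho$, and it satisfies $\Diamond^{10}\top$ by downward persistence.

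If the second assertion failed, $\KP[A]$ would prove $\xi\to\neg\sigma$, and hence $\xi\to\Diamond\xi$. By L\"ob's theorem it would prove $\neg\xi$, contradicting $A\models\xi$.
\end{proof}

\subsection{Cases in which Solovay's theorem holds}

We use the following case of \cite[Theorem 5.5]{MPS}. Let $T\supseteq\KP[A]$ be $\Sigma$-definable over $A$ and \emph{$\Sigma[A]$-sound}, meaning that the infinitary $\Sigma$ sentences it proves are true in $A$. If $T$ proves that a $\Sigma$-definable function $e$ maps the ordinals onto $V$, then $\PL(T)=\GL$. Recall that Axiom $\beta$ says that every well-founded set relation has a Mostowski collapse. We write $\Inf$ for the axiom that a limit ordinal exists.

\begin{proposition}\label{prop:pos}
We have $\PL(T)=\GL$ in each of the following cases:
\begin{enumerate}
\item $T=\KP[\HF]$;
\item $T$ is a $\Sigma[A]$-sound extension of $\KP[A]$ by a recursive set of finitary parameter-free axioms that includes $\Inf$ and Axiom $\beta$.
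\end{enumerate}
In particular, $\PL(\KP[A])=\GL$ if and only if $A=\HF$.
\end{proposition}
\begin{proof}
For item 1, let $B$ fail in a finite model of $\GL$ in which $\Box^m\bot$ is true. The cited theorem applies to $T_0=\KP[\HF]+\neg\Inf$, with Ackermann's enumeration as $e$. So there is an interpretation $(\cdot)^\circ$, based on provability in $T_0$, such that $T_0+s+\neg B^\circ$ is consistent, where $s=(\Box^m\bot)^\circ$. In this theory $s$ has a hereditarily finite witness, and this is a $\Sigma$ fact. But $\KP+\Inf$ refutes that fact, by the argument of Lemma~\ref{lem:refl} applied to the set model $\HF$ of $T_0$. Hence the theory proves $\Box\neg\Inf$. Let $(\cdot)^*$ agree with $(\cdot)^\circ$ on variables and be based on provability in $\KP[\HF]$. Induction on $C$ shows that $\KP[\HF]\vdash\Box\neg\Inf\to(C^\circ\leftrightarrow C^*)$. So $\KP[\HF]\nvdash B^*$.

For item 2, the usual proof of L\'evy-Shoenfield absoluteness shows in $T$ that every true parameter-free $\Sigma$ sentence $\sigma$ holds in $L$. Indeed, suppose that $\sigma^{<\beta}$. Let $Y\in L$ be the tree of finite attempts to build a countable extensional model of $\sigma$, with Skolem functions and a rank function into $\beta$. The attempts realized in a fixed witness show that $Y$ is ill-founded. By Axiom $\beta$ and $\Sigma$-Collection, the ranks in the well-founded part of $Y$ are bounded, so this part belongs to $L$. The leftmost branch through its complement then lies in $L$, and collapses to a witness for $\sigma$.

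The proof of \cite[Theorem 5.5]{MPS} uses the surjectivity of $e$ only to ensure that, if the negation of a Solovay sentence is provable, then a proof of it is enumerated cofinally often. For a finite Kripke model and a parameter-free $e$, these sentences are finitary and parameter-free. So we may take for $e$ an enumeration of $L$ with cofinal repetitions.
\end{proof}

\begin{remark}
We have not tried to optimize the exponent $10$. The proof of Theorem~\ref{thm:main} also shows what a transfer to bounded arithmetic would require. Lemma~\ref{lem:dp} corresponds to the feasible disjunction property, and \eqref{eq:alive} to a lower bound on the lengths of propositional proofs. For strong finitary proof systems, neither is known \cite{Kra}.
\end{remark}

\begin{question}
Is $\PL(\KP[A])$ the same for all admissible $A\ni\omega$? Is it decidable, and what is a natural axiomatization of it?
\end{question}

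\section{Appendix: technicalities concerning $M$-structures}\label{sec:app}

We treat $\neg$, $\bigvee$ and $\exists$ as primitive. For a structure expanded by a predicate for a generic filter $G$, we use the following forcing relation. A condition $q$ forces $G(x)$ if $q\le x$, and it forces an old atomic formula if that formula is true. It forces a disjunction or an existential formula if it forces a disjunct or an instance. It forces $\neg\psi$ if no extension of $q$ forces $\psi$. For each finitary formula this relation is definable, and the formula is true iff some $q\in G$ forces it.

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
For item 1, suppose that $q\in G$ forces $\psi(x_0)$, where $x_0\in M$. Let $q'\le q$. By induction in $\mathfrak S$, there is an $\in$-minimal $x\in M$ such that some $q''\le q'$ forces $\psi(x)$. Then $q''$ forces $\neg\psi(y)$ for every $y\in x$. Such conditions $q''$ form a definable class that is dense below $q$. So $\psi$ has an $\in$-minimal instance in $(\mathfrak S,G)$.

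For item 2, the translation of atomic formulas extends to all $M$-formulas by $\Sigma$-recursion in $M$. We first rename variables, so as to reserve some for the parameters and for the defining formulas. Declare a formula satisfied if its translation is satisfied in $N$. By induction in $N^+$, this does not depend on the choice of representatives. The new relation obeys Tarski's conditions. It is definable in $N^+$, so induction is inherited.

For item 3, the clauses for forcing define, by $\Sigma$-recursion in $M$, a translation $\psi\mapsto\psi^f(q)$ from $M$-formulas with $G$ to $M$-formulas without $G$. Two reserved variables are used for conditions. In particular,
\[
\Big(\bigvee\Psi\Big)^f(q)=\bigvee_{\psi\in\Psi}\psi^f(q),\qquad(\neg\psi)^f(q)=\forall q'\le q\ \neg\psi^f(q').
\]
By induction in $N^+$, satisfaction of $\psi^f$ passes to stronger conditions. Declare $\psi$ satisfied under an assignment if $N$ satisfies $\psi^f(q)$ under it for some $q\in G$. Tarski's conditions for atoms, $\bigvee$ and $\exists$ are immediate. For $\neg$, note that the conditions satisfying $\psi^f$ or $(\neg\psi)^f$ form a dense class definable in $N^+$, and that $G$ cannot contain conditions of both kinds. The new relation is definable in $(N^+,G)$, so item 1 gives induction.
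\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compl}]
A successor $N$ satisfies the axioms of $\KP$, and it satisfies the diagram of $M$ by Tarski's conditions. The usual soundness proof uses only induction on formulas and on derivations of $M$. Both are available in $N^+$.

Conversely, let $M\models\neg\Box\varphi$. Add new constants $c_0,c_1,\dots$. Force over $M$ with the $M$-sentences that mention finitely many new constants and that $M$ regards as consistent with $\KP[V]$, ordered by provable implication. Let $G\ni\neg\varphi$ be generic. Then $G$ decides every sentence with finitely many new constants. If $q\wedge\bigvee\Psi$ is a condition, then so is $q\wedge\psi$ for some $\psi\in\Psi$, because provability in $M$ is closed under the disjunction rule. If $q\wedge\exists x\,\psi(x)$ is a condition, then so is $q\wedge\psi(c_k)$ for a fresh $c_k$. Hence $G$ is a complete Henkin theory.

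Let $N$ be its term model. An assignment takes finitely many values, so substituting it into an $M$-formula gives a sentence with finitely many new constants. Declare the formula satisfied if this sentence lies in $G$. Tarski's conditions follow from the properties of $G$ just listed. Since $N^+$ is interpreted in $(M,G)$, induction holds by Lemma~\ref{lem:gen}(1). Finally, $N$ satisfies $\KP$, the diagram of $M$, and $\neg\varphi$. So it is a successor of $M$ in which $\varphi$ fails.
\end{proof}

\end{document}
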